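\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Irreducible morphisms and pure-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}

\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{\mathsf{mod}}\nolimits}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}\nolimits}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
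\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\begin{abstract}
We study the Auslander--Reiten quiver of the category of all modules. Over a countable ring, every arrow between modules of non-measurable size starts at a pure-injective module or ends at a finitely presented one. For a countable Artin algebra, both ends are points of the Ziegler spectrum. Assuming that $0^\sharp$ does not exist, we extend the dichotomy to all irreducible morphisms over countable rings.
\end{abstract}

\maketitle

\section*{Introduction}

Every finitely presented module with local endomorphism ring is the codomain of a right almost split morphism. This is a basic instance of Auslander's theory of morphisms determined by objects \cite{Au1978}. Krause extended that theory by means of flat covers, and he conjectured that the end term of an almost split sequence is always finitely presented \cite{Kr2016}. The conjecture was proved by \v{S}aroch \cite{Sa2017}.

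This does not settle the other half of Auslander--Reiten theory, because irreducible morphisms may exist where almost split sequences do not. For example, multiplication by $p$ on the $p$-adic integers is irreducible in the category of all abelian groups. Irreducible morphisms between infinitely generated objects have been determined in particular categories \cite{LP2016,Pa2015}. Here we consider the general question: Which modules are connected by irreducible morphisms in the category of all modules?

Our answer is Theorem~\ref{th:main}. Over a countable ring, an irreducible morphism between modules with local endomorphism rings and of non-measurable size has a pure-injective domain or a finitely presented codomain. In Theorem~\ref{th:all} the condition on endomorphism rings is removed. It follows that an irreducible monomorphism comes either from a flat cover, as in \cite{Kr2016}, or from a pure-projective presentation. The last section treats Artin algebras, where the arrows turn out to connect points of the Ziegler spectrum (Theorem~\ref{th:artin}).

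The proofs use \v{S}aroch's tree modules, together with his version of Hunter's counting argument \cite{Hu1976,Sa2017}. The new step is to convert an irreducible morphism $X\to Y$ into a finitely additive measure with values in the residue division ring of $\End(X)$. This measure is analysed as in \L o\'s's theorem on slender groups \cite[Chapter~III]{EM2002}. The result is a way of summing sequences in $X$, in the spirit of the Jensen--Lenzing criterion for pure-injectivity \cite[Theorem~7.1]{JL1989}.

The answer is incomplete in two respects. Over an uncountable ring we obtain only countable compactness in place of pure-injectivity. Also, there are set-theoretic provisos: Theorem~\ref{th:main} concerns modules below the first measurable cardinal, and for an uncountable codomain Theorem~\ref{th:all} uses a principle which holds when $0^\sharp$ does not exist. We do not know whether these provisos are necessary.

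\section{Irreducible morphisms}

\subsection*{The Auslander--Reiten quiver}

Let $\La$ be a ring. We write $\Mod\La$ for the category of all $\La$-modules and $\mod\La$ for the full subcategory of finitely presented ones. A morphism $f$ in $\Mod\La$ is \emph{irreducible} if it is neither a section nor a retraction, and in each factorisation $f=ba$ either $a$ is a section or $b$ is a retraction. The \emph{Auslander--Reiten quiver} of $\Mod\La$ has as vertices the isomorphism classes of modules with local endomorphism ring. There is an arrow $X\to Y$ when there is an irreducible morphism $X\to Y$.

A morphism $M\to C$ is a \emph{pure epimorphism} if each morphism from a finitely presented module to $C$ factors through it. A module $X$ is \emph{pure-injective} if every pure epimorphism $M\to C$ with kernel $X$ splits. We call $X$ \emph{countably compact} if this holds whenever $C$ is countably presented.

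A module is \emph{$\theta$-presented} if it can be defined by at most $\theta$ generators and at most $\theta$ relations. We call it \emph{non-measurable} if it is $\theta$-presented for some $\theta$ which is smaller than every measurable cardinal. Measurable cardinals are strongly inaccessible, and it is consistent with ZFC that there are none. In that case all modules are non-measurable.

Here is our main result.

\begin{theorem}\label{th:main}
Let $\La$ be a ring and $f\colon X\to Y$ an irreducible morphism in $\Mod\La$ between modules with local endomorphism rings. Suppose that $Y$ is non-measurable and not finitely presented.
\begin{enumerate}
\item The module $X$ is countably compact.
\item If $\La$ is countable, then $X$ is pure-injective, and both $X$ and $Y$ have cardinality at most $2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

The proof needs some preparation and is given at the end of this section.

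\subsection*{Comparable morphisms}

Two morphisms with the same codomain, or with the same domain, are \emph{comparable} if one factors through the other. Factoring through the image shows that an irreducible morphism is a monomorphism or an epimorphism. The first two parts of the following lemma are due to Auslander and Reiten \cite[\S2]{AR1977}.

\begin{lemma}\label{le:comp}
Let $0\to X\xto{f}Y\xto{\alpha}Z\to 0$ be a non-split exact sequence.
\begin{enumerate}
\item $f$ is irreducible if and only if $\alpha$ is comparable with every morphism ending at $Z$.
\item $\alpha$ is irreducible if and only if $f$ is comparable with every morphism starting at $X$.
\item If $f$ is irreducible and $X$ is pure-injective, then $Z$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isomorphism, the factorisations of $f$ are the sequences $X\to Y\times_Z M\to Y$ given by morphisms $\beta\colon M\to Z$. The first morphism is a section if and only if $\beta$ factors through $\alpha$. The second is a retraction if and only if $\alpha$ factors through $\beta$. This proves (1), and (2) is dual.

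In (3) the epimorphism $\alpha$ is not pure, so some $\beta\colon C\to Z$ with $C\in\mod\La$ does not factor through $\alpha$. By (1), $\alpha$ factors through $\beta$. Hence $\beta$ is surjective.
\end{proof}

As an illustration we compute the quiver for abelian groups.

\begin{example}\label{ex:ab}
Let $\La=\bbZ$. Multiplication by $p$ on the Pr\"ufer group $\bbZ/p^\infty$ is irreducible by Lemma~\ref{le:comp}(2), since a morphism starting at $\bbZ/p$ is zero or injective. Multiplication by $p$ on the $p$-adic integers $\bbZ_p$ is irreducible as well. Indeed, let $\beta\colon M\to\bbZ/p$. If $\beta$ vanishes on the torsion subgroup, then it lifts to $\bbZ_p$, because $\Ext^1(-,\bbZ_p)$ vanishes on torsion-free groups. Otherwise a cyclic $p$-subgroup of $M$ maps onto $\bbZ/p$, and $\bbZ_p\to\bbZ/p$ factors through $\beta$.

We claim that these loops are the only arrows between non-measurable vertices, apart from the usual ones between the groups $\bbZ/p^n$. The almost split sequences for $\bbZ/p^n$ show that the neighbours of a finite vertex are finite. So by Theorem~\ref{th:main} it remains to consider arrows $f\colon X\to Y$ where $X$ is an infinite indecomposable pure-injective group, that is, $\bbZ/p^\infty$, $\bbQ$, or $\bbZ_p$.

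If $f$ is a monomorphism, then $X=\bbZ_p$ and $Y/X$ is finitely generated. Since $Y$ is indecomposable, $Y/X$ is finite and $Y$ is torsion-free. Thus $Y\cong\bbZ_p$.

Let $f$ be an epimorphism with kernel $K$. If $X=\bbZ/p^\infty$, then $Y\cong X$. Otherwise each morphism $K\to K/nK$ extends to $X$ by Lemma~\ref{le:comp}(2), so $K$ is pure in $X$. This excludes $X=\bbQ$. For $X=\bbZ_p$ it shows that $K\not\subseteq pX$, so the inclusion $K\to X$ does not factor through $p\colon K\to K$. The latter therefore extends to a morphism $X\to K$, which must be multiplication by $p$. Then $pX\subseteq K$ and purity gives $K=X$, which is impossible.
\end{example}

\subsection*{Countable compactness}

For a module $A$, let $A^{\geq n}\subseteq A^\omega$ denote the submodule of sequences $(a_k)$ such that $a_k=0$ for all $k<n$.

\begin{lemma}\label{le:compact}
Let $X$ be a module.
\begin{enumerate}
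\item Suppose there is a morphism $\Psi\colon A^\omega\to X$ whose restriction to each $A^{\geq n}$ is a pure epimorphism. Then $X$ is countably compact. In particular, $A^\omega/A^{(\omega)}$ is countably compact.
\item If $\La$ is countable and $X$ is countably compact, then $X$ is pure-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\to C$ be a pure epimorphism with kernel $X$.

(1) Suppose that $C$ is countably presented, and write it as the colimit of a sequence $C_0\xto{e_0}C_1\xto{e_1}\cdots$ in $\mod\La$. Lift each $C_n\to C$ to $s_n\colon C_n\to M$. Then $s_n-s_{n+1}e_n$ takes values in $X$, so it equals $\Psi a_n$ for some $a_n\colon C_n\to A^{\geq n}$. The sum
\[b_n=a_n+a_{n+1}e_n+a_{n+2}e_{n+1}e_n+\cdots\]
is finite in each coordinate and defines a morphism $C_n\to A^\omega$. We have $b_n-b_{n+1}e_n=a_n$. Thus the morphisms $s_n-\Psi b_n$ are compatible and yield a section $C\to M$.

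(2) Write $C$ as the union of a continuous well-ordered chain of pure submodules which starts at $0$ and has countable factors. The preimages $M_i\subseteq M$ form a chain of pure submodules with $M_0=X$. Any morphism $M_i\to X$ extends to $M_{i+1}$, because the pushout of $M_i\to M_{i+1}$ along it splits. By transfinite induction $\id_X$ extends to $M$.
\end{proof}

\subsection*{Tree modules}

Let $\mu$ be an infinite regular cardinal and $(C_i)_{i<\mu}$ a direct system with colimit $C$. Set $Q=\bigoplus_{i<\mu}C_i$. The canonical morphism $\gamma\colon Q\to C$ is a pure epimorphism. The next two lemmas are taken from \cite[\S\S3--4]{Sa2017}. The construction is recalled in the appendix.

\begin{lemma}[\v{S}aroch]\label{le:tree}
For each cardinal $\kappa$ there are an infinite cardinal $\lambda>\kappa$, a set $T$ of cardinality $2^\lambda$, an exact sequence
\[0\lto D\lto L\xto{\ \pi\ }C^{(T)}\lto 0\]
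with $|D|\leq\lambda$, and morphisms $\iota_\eta\colon Q\to L$ for $\eta\in T$, such that the components $\pi_\eta\colon L\to C$ of $\pi$ have the following properties.
\begin{enumerate}
\item $\pi_\eta\iota_\eta=\gamma$, and $\pi_\eta\iota_\zeta=0$ for $\zeta\neq\eta$.
\item Each $\pi_\eta$ factors through $\gamma$.
\end{enumerate}
\end{lemma}

For a subset $S\subseteq T$ we set $\pi_S=\sum_{\eta\in S}\pi_\eta\colon L\to C$. There are $2^{2^\lambda}$ such subsets.

\begin{lemma}[Hunter, \v{S}aroch]\label{le:count}
Let $X$ be a module with $|X|\leq\lambda$, and let $0\neq\xi\in\Ext^1(C,X)$. Then $\pi_S^*(\xi)=0$ for at most $2^\lambda$ subsets $S\subseteq T$.
\end{lemma}

\begin{proof}
Identify $\Ext^1(C^{(T)},X)$ with $\Ext^1(C,X)^T$. In the exact sequence
\[\Hom(D,X)\lto\Ext^1(C,X)^T\xto{\ \pi^*\ }\Ext^1(L,X)\]
the first term has at most $2^\lambda$ elements. The class $\pi_S^*(\xi)$ is the image of the family which equals $\xi$ on $S$ and $0$ elsewhere. These families are pairwise distinct.
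\end{proof}

\subsection*{A generic morphism}

We use the following property of a module $Y$ with local endomorphism ring.
\begin{equation}\label{eq:local}
\text{If $Y\to\textstyle\bigoplus_a M_a\to Y$ is the identity, then some $Y\to M_a\to Y$ is invertible.}
\end{equation}
To see this, choose $0\neq y\in Y$. Its image lies in a finite subsum. The contribution of the remaining summands annihilates $y$ and so belongs to $\rad\End(Y)$. Thus one of the finitely many other terms is invertible.

\begin{proposition}\label{pr:generic}
Let $Y$ be a module with local endomorphism ring which is not finitely presented, and let $f\colon X\to Y$ be a morphism which is not a retraction. Then there is a morphism $g\colon L\to Y$ with the following properties.
\begin{enumerate}
\item $g$ is not a retraction.
\item $g^*\colon\Ext^1(Y,X)\to\Ext^1(L,X)$ is injective.
\item $g-fv$ is a pure epimorphism for every morphism $v\colon L\to X$.
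\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta$ be the least cardinal such that $Y$ is $\theta$-presented; it is infinite. Enumerate generators and relations of $Y$ in order type $\theta$. For $i<\theta$ consider the module given by the first $i$ generators and by those of the first $i$ relations which involve only these generators. Passing to a cofinal subsystem, we write $Y=\colim_{i<\mu}C_i$ with $\mu$ regular, where each $C_i$ has fewer than $\theta$ generators and relations. By the choice of $\theta$, no morphism $C_i\to Y$ is a retraction. So $\gamma\colon Q\to Y$ is not a retraction, by \eqref{eq:local}.

Set $B=\Ker\gamma$. We apply Lemma~\ref{le:tree} with a cardinal $\kappa$ that bounds the cardinalities of $X$, $\Ext^1(Y,X)$, and $\Hom(B,X)$. Note that $\iota_\eta(B)\subseteq D$. Each $w\in\Hom(D,X)$ thus defines an equivalence relation on $T$, namely
\[\eta\sim_w\zeta\quad\iff\quad w\iota_\eta|_B=w\iota_\zeta|_B.\]
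It has at most $\kappa$ classes, and there are at most $2^\lambda$ morphisms $w$. Hence at most $2^\lambda$ subsets of $T$ are a union of $\sim_w$-classes for some $w$. By Lemma~\ref{le:count}, there are at most $2^\lambda$ subsets $S$ such that $\pi_S^*$ is not injective on $\Ext^1(Y,X)$. Choose $S\subseteq T$ outside these two collections and set $g=\pi_S$. Then (2) holds.

Suppose that $gs=\id_Y$. By \eqref{eq:local}, some $\pi_\eta s$ is invertible. This is impossible since $\pi_\eta$ factors through $\gamma$. So (1) holds.

For (3), let $v\colon L\to X$ and $w=v|_D$. By the choice of $S$, there are $\eta\in S$ and $\zeta\notin S$ with $\eta\sim_w\zeta$. Then $v(\iota_\eta-\iota_\zeta)$ vanishes on $B$, so it equals $s\gamma$ for some $s\colon Y\to X$. We obtain
\[(g-fv)(\iota_\eta-\iota_\zeta)=(\id_Y-fs)\gamma.\]
As $f$ is not a retraction, $\id_Y-fs$ is invertible. The right hand side is therefore a pure epimorphism, and so is $g-fv$.
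\end{proof}

\subsection*{Measures}

A \emph{measure} on a set $I$ is a finitely additive function from the power set of $I$ to an abelian group. All filters are assumed to be proper.

\begin{lemma}\label{le:measure}
Let $\F$ be a filter on $I$ which is not contained in a countably complete ultrafilter. Let $m$ be a measure on $I$ such that $m(I)\neq 0$, and $m(J)=0$ whenever $I\smallsetminus J\in\F$. Then there are subsets $J_0,J_1,\ldots$ of non-zero measure such that each element of $I$ belongs to $J_n$ for only finitely many $n$.
\end{lemma}

\begin{proof}
Call a set \emph{null} if all its subsets have measure zero. The null sets form a proper ideal in the power set of $I$. If there are infinitely many pairwise disjoint sets which are not null, then we choose a subset of non-zero measure in each of them.

Otherwise the Boolean algebra of subsets modulo null sets is finite. Let $J$ represent an atom. It has a subset of non-zero measure, and this subset differs from $J$ by a null set. So $m(J)\neq 0$. The sets $J'$ such that $J\smallsetminus J'$ is null form an ultrafilter containing $\F$. This ultrafilter is not countably complete, so it contains a chain $J\supseteq J_0\supseteq J_1\supseteq\cdots$ with empty intersection. We have $m(J_n)=m(J)\neq 0$ for all $n$.
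\end{proof}

\subsection*{Proof of the main theorem}

We factor $f$ through a reduced power. Irreducibility provides a retraction onto $X$, and this retraction defines a measure.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Y$ be $\theta$-presented, where $\theta$ is infinite and smaller than every measurable cardinal. Set $I=\theta^+$ and let $\F$ be the filter of subsets with bounded complement. It is closed under intersections of $\theta$ sets. It is not contained in a countably complete ultrafilter. For such an ultrafilter would be non-principal and give a measurable cardinal $\leq\theta^+$, whereas the successor cardinal $\theta^+$ is not measurable.

Choose $g\colon L\to Y$ as in Proposition~\ref{pr:generic}, and set
\[N=X\oplus L,\qquad p=(f,g)\colon N\to Y,\qquad A=\Ker p.\]
The morphism $p$ is surjective. It is not a retraction, because $\End(Y)$ is local and neither $f$ nor $g$ is a retraction.

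\smallskip
\emph{Step 1: The factorisation.} Let $M$ be the module of all families $(z_i)\in N^I$ such that $p(z_i)$ is independent of $i$, modulo the families that vanish on a member of $\F$. The common value of the $p(z_i)$ defines a morphism $q\colon M\to Y$. The diagonal $d\colon N\to M$ satisfies $qd=p$. In particular, $f=q\circ d|_X$.

We claim that $q$ is not a retraction. Suppose that $qs=\id_Y$. For each of the $\theta$ generators $y$ of $Y$ choose a family $(z_{y,i})_{i\in I}$ representing $s(y)$. Each of the $\theta$ defining relations of $Y$ is satisfied by the elements $z_{y,i}$ for all $i$ in some member of $\F$. So there is an index $i$ for which all relations are satisfied. Then $y\mapsto z_{y,i}$ defines a right inverse of $p$, a contradiction.

Since $f$ is irreducible, there is a morphism $r\colon M\to X$ with $rd|_X=\id_X$. Let $\Phi\colon A^I\to X$ be the composite of $r$ with the canonical morphism $A^I\to M$.

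\smallskip
\emph{Step 2: The measure.} For $a\in A$ and $J\subseteq I$, let $a_J\in A^I$ be the family which equals $a$ on $J$ and $0$ elsewhere. Define
\[t_J\colon A\lto X,\qquad a\mapsto\Phi(a_J).\]
The map $p^*\colon\Ext^1(Y,X)\to\Ext^1(N,X)$ is injective by Proposition~\ref{pr:generic}(2). Therefore $t_J$ extends to a morphism
\[(u_J,v_J)\colon X\oplus L\lto X.\]
Two extensions differ by $sp$ for some $s\colon Y\to X$, so their first components differ by $sf$. This belongs to $\rad\End(X)$, since $\End(X)$ is local and $f$ is not a section. Thus the residue class
\[m(J)=\overline{u_J}\in\End(X)/\rad\End(X)\]
depends only on $J$.

For disjoint sets we have $t_{J\cup J'}=t_J+t_{J'}$, so $m$ is a measure. If $I\smallsetminus J\in\F$, then $t_J=0$ and hence $m(J)=0$. Also, $rd$ extends $t_I$, so $m(I)=1$. We may therefore choose sets $J_0,J_1,\ldots$ as in Lemma~\ref{le:measure}.

\smallskip
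\emph{Step 3: If $m(J)\neq 0$, then $t_J$ is a pure epimorphism.} Write $u=u_J$ and $v=v_J$. The endomorphism $u$ is invertible. Let $c\colon C\to X$ be a morphism with $C\in\mod\La$. By Proposition~\ref{pr:generic}(3), there is $l\colon C\to L$ such that
\[(g-fu^{-1}v)l=-fu^{-1}c.\]
Set $x=u^{-1}(c-vl)\colon C\to X$. Then $fx+gl=0$ and $ux+vl=c$. So $(x,l)$ is a morphism $C\to A$ whose composite with $t_J$ equals $c$.

\smallskip
\emph{Step 4: Summation.} Each element of $I$ belongs to $J_n$ for only finitely many $n$. Hence we can define
\[\Psi\colon A^\omega\lto X,\qquad (a_n)\mapsto\Phi\Big(\sum_n (a_n)_{J_n}\Big).\]
The restriction of $\Psi$ to the $n$th factor is $t_{J_n}$. By Step~3, the restriction to $A^{\geq n}$ is a pure epimorphism. So $X$ is countably compact by Lemma~\ref{le:compact}(1).

Now let $\La$ be countable. Then $X$ is pure-injective by Lemma~\ref{le:compact}(2). An indecomposable pure-injective module over a countable ring has cardinality at most $2^{\aleph_0}$; see \cite[\S4.3]{Pr2009}. The same bound holds for $Y$, since $f$ is surjective or has a finitely generated cokernel, by Lemma~\ref{le:comp}(3).
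\end{proof}

\begin{remark}
The assumption on the size of $Y$ was used only to find a filter which is closed under intersections of $\theta$ sets and is not contained in a countably complete ultrafilter. So a counterexample of any size would require a cardinal $\theta$ such that every $\theta^+$-complete filter extends to a countably complete ultrafilter.
\end{remark}

\section{Pure-injective versus pure-projective}

In this section the domain and codomain are arbitrary. Adding an identity morphism as a direct summand does not affect irreducibility. It is therefore natural to view a morphism as a complex with two terms, up to homotopy equivalence. Recall that a module is \emph{pure-projective} if it is a direct summand of a direct sum of finitely presented modules.

\subsection*{Arbitrary irreducible morphisms}

Consider the following principle.
\begin{itemize}
\item[$(*)$] There are arbitrarily large strong limit cardinals $\lambda$ of countable cofinality which carry a family of $2^\lambda$ countably infinite subsets, such that any subfamily of size less than $\lambda$ can be made pairwise disjoint by removing a finite set from each member.
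\end{itemize}
This holds if $0^\sharp$ does not exist, in particular if $V=L$. In that case Jensen's covering theorem gives $2^\lambda=\lambda^+$ and $\square_\lambda$ for each singular strong limit cardinal $\lambda$; see \cite[Chapter~V]{De1984}. Moreover, $\square_\lambda$ implies Shelah's principle $\mathrm{ADS}_\lambda$; see \cite[\S4]{CFM2001}. The latter provides $\lambda^+$ unbounded subsets of $\lambda$ such that any $\lambda$ of them have pairwise disjoint tails. Shrinking these sets to cofinal subsets of order type $\omega$ yields $(*)$.

\begin{theorem}\label{th:all}
Let $\La$ be a countable ring and $f\colon X\to Y$ an irreducible morphism in $\Mod\La$. Suppose that $Y$ is countable or that $(*)$ holds. Then $f$ is homotopy equivalent to a morphism with pure-injective domain or to a morphism with pure-projective codomain.
\end{theorem}

The proof uses a refinement of Lemma~\ref{le:tree}, which is established in the appendix.

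\begin{lemma}\label{le:sparse}
In Lemma~\ref{le:tree}, let $\mu=\omega$. Then $L$ can be chosen such that for every countable submodule $L'\subseteq L$ and every $S\subseteq T$ the restriction $\pi_S|_{L'}$ factors through $\gamma$. If $(*)$ holds, this can be achieved for all submodules $L'$ of cardinality at most $\kappa$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Choose a pure epimorphism $e\colon P\to Y$ with $P$ pure-projective. Set $N=X\oplus P$, $p=(f,e)\colon N\to Y$, and $A=\Ker p$. For $n<\omega$, let $N_n$ be the module of all sequences $(z_k)_{k\geq n}$ in $N$ such that $p(z_k)$ is independent of $k$. Forgetting the first entry gives morphisms $N_n\to N_{n+1}$, and we set $N_\infty=\colim_n N_n$.

The common value of the $p(z_k)$ defines $q\colon N_\infty\to Y$. This is a pure epimorphism, since $p$ factors through it. Its kernel $A_\infty=A^\omega/A^{(\omega)}$ is pure-injective by Lemma~\ref{le:compact}. The diagonal embeddings $X\to N_n$ induce a monomorphism $d\colon X\to N_\infty$ with $qd=f$. There are two cases.

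\smallskip
\emph{Case 1: $d$ is a section.} Choose a pure monomorphism $X\to\widehat X$ with $\widehat X$ pure-injective. Together with $f$ it gives a pure monomorphism $j\colon X\to M=\widehat X\oplus Y$. Form the pullback $E=M\times_Y N_\infty$ along the projection $M\to Y$, and embed $X$ into $E$ via $(j,d)$. The morphism $E/X\to M/X$ has kernel $A_\infty$. It is a pure epimorphism because $E\to M$ and $M\to M/X$ are, so it splits.

Hence there is a retraction $E\to A_\infty$ that vanishes on $X$. Its kernel contains $X$ and maps isomorphically onto $M$. This yields a morphism $h\colon M\to N_\infty$ with $hj=d$. It follows that $j$ is a section.

Let $f'\colon\widehat X\to Y'$ be the pushout of $f$. The pushout square is a morphism of complexes $f\to f'$, and its cone $X\to\widehat X\oplus Y\to Y'$ is split exact. So $f$ is homotopy equivalent to $f'$.

\smallskip
\emph{Case 2: $d$ is not a section.} Set $C_n=N_n/X$ and $C=\colim_n C_n=N_\infty/X$. The class $\xi\in\Ext^1(C,X)$ of $N_\infty$ is non-zero. Apply Lemma~\ref{le:sparse} to this system with $\kappa=|X|+|Y|+\aleph_0$. By Lemma~\ref{le:count} there is $S\subseteq T$ with $\pi_S^*(\xi)\neq 0$.

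The pullback along $\pi_S$ gives a factorisation
\[X\lto L\times_C N_\infty\lto Y\]
of $f$ whose first morphism is not a section. So the second has a right inverse, with components $s'\colon Y\to L$ and $s\colon Y\to N_\infty$. We have $qs=\id_Y$. By Lemma~\ref{le:sparse}, $\pi_Ss'$ factors through $\gamma\colon\bigoplus_n C_n\to C$. Hence $s$ factors through the pullback $N'$ of $N_\infty\to C$ along $\gamma$.

The module $N'$ is the sum of the $N_n$, amalgamated over $X$. The morphisms $N_n\to N$ which take the first entry agree on $X$. They induce a morphism $N'\to N$ whose composite with $p$ equals $N'\to N_\infty\xto{q}Y$. It follows that $p$ is a retraction.

The pullback of $f$ along $e$ is a morphism $f'\colon A\to P$. The cone $A\to X\oplus P\to Y$ of the morphism $f'\to f$ is split exact. So $f$ is homotopy equivalent to $f'$.
\end{proof}

\subsection*{Morphisms determined by objects}

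For a morphism $\alpha\colon Y\to Z$, let $H(\alpha)$ be the image of $\Hom(-,\alpha)$, viewed as a subfunctor of $\Hom(-,Z)$ on $\mod\La$. We recall two facts from \cite[Theorem~1.1 and Proposition~1.13]{Kr2016}.
\begin{itemize}
\item[(K1)] For each subfunctor $H$ there is an essentially unique right minimal morphism $\alpha_H$ such that $H(\alpha_H)=H$ and every $\beta$ with $H(\beta)\subseteq H$ factors through $\alpha_H$. It is given by a flat cover of $H$, and its kernel is pure-injective.
\item[(K2)] If $\alpha$ has a pure-injective kernel, then every $\beta$ with $H(\beta)\subseteq H(\alpha)$ factors through $\alpha$.
\end{itemize}
Thus $\alpha_H$ is the largest morphism with invariant $H$ in the preorder given by factorisation. There is also a smallest one, namely the morphism $\beta_H\colon\bigoplus C\to Z$, where the sum runs over all morphisms $C\to Z$ in $H$. Call two morphisms \emph{equivalent} if each factors through the other. Only the two extremes can give irreducible monomorphisms.

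\begin{corollary}
In the situation of Theorem~\ref{th:all}, let $f$ be a monomorphism with cokernel $\alpha$, and set $H=H(\alpha)$. Then $\alpha$ is equivalent to $\alpha_H$ or to $\beta_H$.
\end{corollary}

\begin{proof}
Homotopy equivalent morphisms have equivalent cokernels. In Case~1 of the above proof, the cokernel of $f'$ has the pure-injective kernel $\widehat X$, so it is equivalent to $\alpha_H$ by (K2). In Case~2 it has a pure-projective domain, so it factors through every morphism with invariant $H$.
\end{proof}

\begin{example}
The canonical morphisms from $\bbZ$, $\bbZ_{(p)}$, and $\bbZ_p$ onto $\bbZ/p$ have the same invariant $H$ and are pairwise inequivalent. The first is equivalent to $\beta_H$ and the last equals $\alpha_H$. In $\Mod\bbZ$, multiplication by $p$ is irreducible on $\bbZ$ and on $\bbZ_p$, but the corollary shows that it is not irreducible on $\bbZ_{(p)}$.
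\end{example}

\section{Artin algebras}

Let $\La$ be an Artin algebra. The points of its Ziegler spectrum are the indecomposable pure-injective modules. They have local endomorphism rings, so they are vertices of the Auslander--Reiten quiver of $\Mod\La$.

\begin{theorem}\label{th:artin}
Let $\La$ be an Artin algebra and $f\colon X\to Y$ an irreducible morphism between modules with local endomorphism rings, not both of finite length. Suppose that $\La$ is countable and $Y$ is non-measurable, or more generally that $X$ is pure-injective.
\begin{enumerate}
\item Both $X$ and $Y$ are pure-injective and of infinite length.
\item The morphism $f$ is a monomorphism with cokernel of finite length, an epimorphism with kernel of finite length, or a pure epimorphism.
\item In the first two cases, $Y$ is the only vertex that receives an arrow from $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
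The minimal left and right almost split morphisms in $\mod\La$ remain almost split in $\Mod\La$; see \cite{Au1976,Au1978}. So if one of $X$ and $Y$ had finite length, the other would be a direct summand of a module of finite length. Hence both have infinite length. If $\La$ is countable and $Y$ is non-measurable, then Theorem~\ref{th:main} shows that $X$ is pure-injective.

We write $(-)^*$ for the usual duality. For each module $M$ the morphism $M\to M^{**}$ is a pure monomorphism into a pure-injective module, and it is invertible when $M$ has finite length. Fix a retraction $r\colon X^{**}\to X$.

Suppose that $f$ is a monomorphism. Its cokernel has finite length by Lemma~\ref{le:comp}(3). Therefore $Y^{**}$ is the pushout of $X^{**}\leftarrow X\to Y$, and $r$ induces a retraction $Y^{**}\to Y$. Thus $Y$ is pure-injective.

Suppose that $f$ is an epimorphism with kernel $K$, and choose a simple submodule $U\subseteq K$. Then $r$ induces a retraction $(X/U)^{**}=X^{**}/U\to X/U$, so $X/U$ is pure-injective. The factorisation $X\to X/U\to Y$ shows that $Y$ is a direct summand of $X/U$. This completes the proof of (1).

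Now let $K$ have infinite length, and let $C$ be a module of finite length over the opposite algebra. No morphism $K\to C^*$ is injective, so each extends to $X$ by Lemma~\ref{le:comp}(2). This means that $K\otimes_\La C\to X\otimes_\La C$ is injective. Hence $f$ is a pure epimorphism, and (2) follows.

For (3), suppose that $\Ker f$ has finite length and that $f'\colon X\to Y'$ is an arrow with $Y'\not\cong Y$. We claim that $h=(f,f')\colon X\to Y\oplus Y'$ is irreducible. It is not a section since $\End(X)$ is local, and it is not a retraction since $f$ is not. Let $h=ba$, where $a$ is not a section. Then both components of $b$ are retractions. Composing $b$ with their right inverses gives an endomorphism of $Y\oplus Y'$ whose diagonal entries are identities. The other two entries belong to the radical, so this endomorphism is invertible. Thus $b$ is a retraction, which proves the claim.

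The cokernel of $h$ contains $Y'/f'(\Ker f)$, which has infinite length. So $h$ is not an epimorphism. It is then a monomorphism, and this contradicts Lemma~\ref{le:comp}(3).
\end{proof}

The irreducible monomorphisms with pure-injective domain can be read off from $\mod\La$. For $Z\in\mod\La$, call a subfunctor $H$ of $\Hom(-,Z)$ on $\mod\La$ a \emph{waist} if it is proper, satisfies $H(\La)=\Hom(\La,Z)$, and is comparable under inclusion with every subfunctor.

\begin{proposition}\label{pr:waist}
Let $Z\in\mod\La$. The assignment $H\mapsto\alpha_H$ gives a bijection between the waists of $\Hom(-,Z)$ and the isomorphism classes of right minimal epimorphisms $\alpha\colon Y\to Z$ such that $\Ker\alpha$ is pure-injective and $\Ker\alpha\to Y$ is irreducible. The module $Y$ has finite length if and only if $H$ is finitely generated.
\end{proposition}

\begin{proof}
Let $H$ be a waist. Then $\alpha_H$ is a non-split epimorphism with pure-injective kernel. Consider a morphism $\beta\colon M\to Z$ that does not factor through $\alpha_H$. There is a morphism $c\colon C\to M$ with $C\in\mod\La$ and $H(\beta c)\not\subseteq H$. Hence $H\subseteq H(\beta c)$. The kernel of $\beta c$ has finite length and so is pure-injective. By (K2), $\alpha_H$ factors through $\beta c$, and therefore through $\beta$. The kernel of $\alpha_H$ is then irreducible by Lemma~\ref{le:comp}(1).

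Conversely, let $\alpha$ be as in the statement and set $H=H(\alpha)$. Then $\alpha\cong\alpha_H$ by (K1) and (K2). Since $\alpha$ is comparable with $\alpha_{H'}$ for every subfunctor $H'$, we see that $H$ is a waist.

Finally, $H$ is finitely generated if and only if $H=H(\beta)$ for some $\beta$ in $\mod\La$. Such a morphism $\beta$ is equivalent to $\alpha_H$ by (K2), and then $Y$ is a direct summand of its domain.
\end{proof}

\begin{example}
Let $Z$ be a quasi-simple module in a regular component of $\mod\La$ which is a tube or of type $\bbZ A_\infty$. Let $\cdots\to Z_3\to Z_2\to Z_1=Z$ be the chain of irreducible epimorphisms ending at $Z$. For $n\geq 2$ the kernel of $Z_n\to Z$ is irreducible, so these morphisms give a strictly descending chain of waists $H_n$. Their intersection $H$ is again a waist.

It is not finitely generated. Otherwise $\alpha_H$ would be right determined by a single module $C\in\mod\La$, by \cite[Theorem~2.6]{Au1978b}. Since $H_n(C)=H(C)$ for large $n$, this would force $H_n=H$. Thus each such component yields an irreducible morphism whose domain is pure-injective and of infinite length.
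\end{example}

Two points are left open by Theorem~\ref{th:artin}.

\begin{problem}
Is there an irreducible pure epimorphism over some Artin algebra? Does the domain of every arrow remain pure-injective when the algebra is uncountable?
\end{problem}

\begin{appendix}

\section{Tree modules}

We recall the construction from \cite[\S3]{Sa2017} and derive the two lemmas used above.

\begin{proof}[Proof of Lemma~\ref{le:tree}]
Choose a strong limit cardinal $\lambda$ of cofinality $\mu$ which exceeds $\kappa$, $\mu$, and $|Q|$. Then $\lambda^{<\mu}=\lambda$ and $\lambda^\mu=2^\lambda$. Let $T$ be any set of $2^\lambda$ functions $\mu\to\lambda$. The restrictions $\eta|_j$ with $\eta\in T$ and $j<\mu$ are called \emph{nodes}. There are at most $\lambda$ nodes. To the node $t=\eta|_j$ we attach the module $C_t=C_j$.

Define $\sigma\colon Q\to\prod_{j<\mu}C_j$ as follows. For $c\in C_i$, the $j$th entry of $\sigma(c)$ is the image of $c$ in $C_j$ if $j\geq i$, and it is zero otherwise. By looking at the first non-zero component of an element, we see that $\sigma$ is injective. Moreover, $\gamma(a)=0$ if and only if $\sigma(a)$ is eventually zero.

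Let $\iota_\eta(a)\in\prod_t C_t$ be the element with entry $\sigma(a)_j$ at the node $\eta|_j$ for each $j<\mu$, and with entry zero at all other nodes. Set $L=\sum_{\eta\in T}\Image\iota_\eta$.

For $x\in L$ and $\eta\in T$, the sequence $(x_{\eta|_j})_{j<\mu}$ belongs to the image of $\sigma$. It suffices to check this for $x=\iota_\zeta(c)$ with $c\in C_i$. If $\zeta=\eta$, the sequence is $\sigma(c)$. Otherwise let $k\geq i$ be least with $\zeta|_k\neq\eta|_k$. Then the sequence is $\sigma(c-c')$, where $c'$ is the image of $c$ in $C_k$.

We thus obtain morphisms $\rho_\eta\colon L\to Q$ such that $\rho_\eta\iota_\eta=\id_Q$, and $\gamma\rho_\eta\iota_\zeta=0$ for $\zeta\neq\eta$. The morphisms $\pi_\eta=\gamma\rho_\eta$ define an epimorphism $\pi\colon L\to C^{(T)}$ satisfying (1) and (2).

An element of $D=\Ker\pi$ is a finite sum of elements $\iota_\eta(a)$ with $\gamma(a)=0$. Such a term depends only on $a$ and on a sufficiently long node $\eta|_j$. Hence $|D|\leq\lambda$.
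\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:sparse}]
Call a subset $T'\subseteq T$ \emph{separated} if there are integers $n_\eta$ such that the tails $\{\eta|_j\mid j\geq n_\eta\}$ with $\eta\in T'$ are pairwise disjoint. Two distinct functions have only finitely many nodes in common, so each countable subset is separated. If $(*)$ holds, we choose $\lambda$ as in $(*)$ and let $T$ consist of one injective enumeration of each set in the given family. Then each subset of size less than $\lambda$ is separated.

In either case, $L'$ is contained in $L''=\sum_{\eta\in T'}\Image\iota_\eta$ for a separated set $T'$. For $x\in L''$ and $\eta\in T'$, replace the entries with $j<n_\eta$ in the sequence $(x_{\eta|_j})_j$ by zero. All finitely supported sequences belong to $\sigma(\Ker\gamma)$. So the new sequence equals $\sigma\rho'_\eta(x)$ for a morphism $\rho'_\eta\colon L''\to Q$ satisfying $\gamma\rho'_\eta=\pi_\eta|_{L''}$.

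For $\zeta\in T'$, the set of nodes of $\zeta$ meets only finitely many of the tails. Thus each $x\in L''$ is annihilated by almost all $\rho'_\eta$. Also, $\pi_\eta$ vanishes on $L''$ for $\eta\notin T'$. It follows that
\[\pi_S|_{L''}=\gamma\circ\sum_{\eta\in S\cap T'}\rho'_\eta.\qedhere\]
\end{proof}

\end{appendix}

\end{document}
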